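\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\xct}{Exact}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dmn}{\mathfrak F}

\begin{document}

\title[Exact approximation without continued fractions]
{Exact Approximation of Complex Numbers without Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Xiong computed the Hausdorff and packing dimensions of the set
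$\xct(\psi)$ of complex numbers whose order of approximation by Gaussian
rationals is exactly $\psi$, for non-increasing $\psi(x)=o(x^{-2})$. They also
proved that $\hdim\xct(\psi)\ge2-\tau/(1-2\tau)$ when
$\tau=\limsup_{x\to+\infty}x^2\psi(x)$ is positive and small. We deduce both
theorems from one short construction with nested squares. It uses only
Dirichlet's theorem and the trivial lower bound for the distance between two
fractions. The second bound is improved to $2-O(\tau/\log(1/\tau))$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\psi$ be non-increasing with $\psi(x)=o(x^{-2})$.
Jarn\'ik~\cite{Jarn31} constructed real numbers that are approximable by
rationals to order~$\psi$, but not to order~$a\psi$ for any $a<1$. The Hausdorff
dimension of the set of these numbers was found by Bugeaud~\cite{Bugea03} under
extra hypotheses, and by Bugeaud and Moreira~\cite{BugMo11} in general.
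Moreira~\cite{Morei18} treated $\psi(x)=\tau x^{-2}$ with $\tau$ small. These
works rely on continued fractions, and He and Xiong~\cite{HeXi} obtained their
complex analogues by means of Hurwitz continued fractions.

Other methods have appeared since. Bandi, Ghosh and Nandi~\cite{BGN} studied
exact approximation in Ahlfors regular metric spaces. In a similar framework,
Tan, Tian, Wang and Wu~\cite{TTWW} obtained Hausdorff measures under a
convergence hypothesis. For Gaussian rationals this hypothesis reads
$\sum n^3\psi(n)^2<\infty$, which does not follow from $\psi(x)=o(x^{-2})$.
Bandi and de Saxc\'e~\cite{BdS} extended the theorem of Bugeaud and Moreira to
simultaneous approximation in~$\R^d$, using diagonal orbits of lattices. For
small multiples of the Dirichlet function in~$\R^d$, see Cheung, Wang and
Zhang~\cite{CWZ} and Wei and Yang~\cite{WY}.

\subsection{Results}

Put $\dmn=\{x+iy\colon x,y\in[-1/2,1/2)\}$. For $r=p/q\in\Q(i)$ with
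$p,q\in\Z[i]$ coprime, call $H(r)=|q|$ the \emph{height} of~$r$. For a
non-increasing function $\psi\colon(0,\infty)\to(0,\infty)$, define
\begin{gather*}
W(\psi)=\bigl\{z\in\dmn\colon|z-r|<\psi(H(r))
  \text{ for infinitely many }r\in\Q(i)\bigr\},\\
\xct(\psi)=W(\psi)\setminus\bigcup_{k\ge2}W\bigl((1-1/k)\psi\bigr).
\end{gather*}
By monotonicity, allowing unreduced fractions gives the same sets. We write
\[
\lambda=\liminf_{x\to+\infty}\frac{-\log\psi(x)}{\log x}
\quad\text{and}\quad
\tau=\limsup_{x\to+\infty}x^2\psi(x).
\]
The value $\lambda=\infty$ is allowed, with $1/\infty=0$. Our first aim is a
short proof of the main theorem of~\cite{HeXi}.

\begin{thm}[{\cite[Theorem~1.2]{HeXi}}]\label{t:ox2}
If $\psi$ is non-increasing and $\psi(x)=o(x^{-2})$, then
\[ \hdim\xct(\psi)=4/\lambda\quad\text{and}\quad\pdim\xct(\psi)=2. \]
\end{thm}

The same construction gives the following bound. Its last assertion is
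\cite[Theorem~1.3]{HeXi}, where the positive constant~$\tau_0$ is left
unquantified.

\begin{thm}\label{t:Ox2}
If $\psi$ is non-increasing and $0<\tau<2^{-10}$, then
\[ \hdim\xct(\psi)\ge2-\frac{135\,\tau}{\log(1/\tau)}. \]
In particular, $\hdim\xct(\psi)\ge2-\tau/(1-2\tau)$ whenever
$0<\tau\le\tau_0:=e^{-135}$.
\end{thm}

In~\cite{HeXi} the two theorems have separate constructions. Both rest on a
Legendre-type theorem and on geometric and counting estimates for Hurwitz
cylinders. The second also needs a Hall-type theorem on sums of Cantor sets, a
procedure for reversing admissible words, and a lemma for prescribing
denominators. None of this is needed here, and we use neither ubiquity estimates
nor lattice dynamics in its place. The reason is Lemma~\ref{l:exact}:
\emph{every} small square that keeps away from the rationals of small height
contains a smaller square of the same kind, of prescribed size, on which one new
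rational approximates to the required order. So there are no rationals to count
or to sieve. Moreover, the resulting Cantor set is homogeneous, and a single
inequality controls its measure at all scales.

Several of the ideas are borrowed. Avoiding rationals one scale at a time
(Lemma~\ref{l:step}) is the classical construction of badly approximable numbers;
see Schmidt~\cite{Schmi66}, Kristensen, Thorn and Velani~\cite{KTV} and
McMullen~\cite{McMul10}. Alternating long periods of avoidance with single good
approximations is the plan of \cite{Bugea03,BugMo11,HeXi}. The versions of this
plan closest to ours are those of Bandi and de Saxc\'e~\cite{BdS}, who also use
cubes of side~$N^{-n}$, and of Koivusalo, Levesley, Ward and Zhang~\cite{KLWZ}.
Lemma~\ref{l:circle} is an instance of the observation of Broderick, Fishman,
Kleinbock, Reich and Weiss~\cite{BFKRW} that avoidance can be carried out on a
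diffuse set, here a circle. The use of a spare dimension to prescribe one
approximation while avoiding the others occurs in the work of Parkkonen and
Paulin~\cite{PP} on Hall rays, and in~\cite{WY}. What we add is the short proof
of Lemma~\ref{l:exact} and the resulting common proof of the two theorems. The
only results quoted without proof are Minkowski's convex body theorem and the
mass distribution principle.

\subsection{Notation}
The following conventions are used below.
\begin{itemize}
\item $N\ge16$ is an integer, $c=1/(2N^2)$ and $Q_n=2\sqrt{N^n/c}$ for $n\ge1$;
\item $B(z,t)$ is the open disc with center~$z$ and radius~$t$;
\item $\rho(r)=cH(r)^{-2}$ and $D(r)=B(r,\rho(r))$ for $r\in\Q(i)$;
\item an \emph{$n$-square} is a closed square of side~$N^{-n}$ with sides
parallel to the axes; it need not belong to any fixed grid;
\item $\sharp A$ is the cardinality of~$A$, and $\dist(A,\emptyset)=\infty$.
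\end{itemize}

\section{Gaussian rationals and clean squares}

\subsection{Basic properties of Gaussian rationals}

The next lemma states the separation of fractions and Dirichlet's theorem in
terms of~$\rho$. It is all the arithmetic we need.

\begin{lem}\label{l:arith}
The following statements hold.
\begin{enumerate}[\upshape(a)]
\item If $r,s\in\Q(i)$ are distinct, then $\rho(r)\rho(s)\le c^2|r-s|^2$.
\item For every $w\in\C$ and $n\ge1$, there is $r\in\Q(i)$ with $H(r)\le Q_n$
and $|w-r|\le\sqrt{\rho(r)N^{-n}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A nonzero Gaussian integer has modulus at least~$1$, so
$|r-s|\ge1/(H(r)H(s))$.

(b) By Minkowski's theorem~\cite[Chapter~III]{Cassels}, a convex subset of~$\R^4$
that is symmetric about~$0$ and has volume greater than~$16$ contains a nonzero
point of~$\Z^4$. The set
\[ \bigl\{(p,q)\in\C^2\colon|q|\le Q_n,\ |qw-p|\le2/Q_n\bigr\} \]
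has volume $4\pi^2$, so it contains a nonzero $(p,q)\in\Z[i]^2$. We have $q\ne0$
since $2/Q_n<1$. Dividing by a common factor, we may assume that $p,q$ are
coprime. Then $r=p/q$ satisfies $|w-r|\le2/(H(r)Q_n)=\sqrt{\rho(r)N^{-n}}$.
\end{proof}

\subsection{Clean squares}

In the following definition, $P$ will be the set of rationals that we have
approached on purpose.

\begin{defn}
Let $P\subset\Q(i)$ be finite. An $n$-square $S$ is \emph{$P$-clean} if
$\rho(s)\le N^{-n-1}$ for every $s\in\Q(i)\setminus P$ such that $D(s)$
meets~$S$.
\end{defn}

\begin{lem}\label{l:step}
Let $S$ be a $P$-clean $n$-square. There is an open disc~$\Delta$ of radius
$N^{-n-1}$ such that every $(n+1)$-square contained in $S\setminus\Delta$ is
$P$-clean. In particular, if $S$ is cut into $N^2$ equal squares, at least
$N^2-9$ of them are $P$-clean.
\end{lem}

\begin{proof}
An $(n+1)$-square in~$S$ is $P$-clean if it misses the discs $D(s)$ with
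$N^{-n-2}<\rho(s)\le N^{-n-1}$. If two such discs $D(r)$ and $D(s)$ met~$S$,
Lemma~\ref{l:arith}(a) would give
\[ 2N^{-n}=N^{-n-2}/c<|r-s|<\sqrt2\,N^{-n}+2N^{-n-1}, \]
which is false for $N\ge16$. So at most one of them meets~$S$, and we choose
$\Delta$ to contain it. Finally, $\Delta$ meets at most three rows and three
columns of the subdivision.
\end{proof}

\begin{lem}\label{l:circle}
Let $C$ be a circle of radius at least~$N^{-j}$, and let $S$ be a $P$-clean
$j$-square with center on~$C$. For every $m\ge j$, there is a $P$-clean
$m$-square in~$S$ with center on~$C$.
\end{lem}

\begin{proof}
By induction, it suffices to treat $m=j+1$. Let $u$ be the center of~$S$, and
take $v\in C$ with $|u-v|=N^{-j}/3$. The $(j+1)$-squares centered at $u$ and~$v$
lie in~$S$, and the distance between them is at least
$(N/3-\sqrt2)N^{-j-1}>2N^{-j-1}$. Hence one of them misses the disc~$\Delta$ of
Lemma~\ref{l:step}.
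\end{proof}

\section{Proof of Theorem~\ref{t:ox2}}

The lower bounds in both theorems come from the following statement.

\begin{prop}\label{p:main}
Let $d_N=\log(N^2-9)/\log N$. If $\psi$ is non-increasing and $\tau<1/(4N^2)$,
then
\[ \hdim\xct(\psi)\ge2d_N/\lambda\quad\text{and}\quad\pdim\xct(\psi)\ge d_N. \]
\end{prop}

Fix such a function~$\psi$, and note that $\lambda\ge2$. The function
$\min(\psi(x),cx^{-2}/2)$ is non-increasing and equals $\psi(x)$ for large~$x$,
so it has the same $\lambda$ and the same set $\xct(\psi)$. In proving the
proposition we may therefore assume that
\begin{equation}\label{eq:small}
2\psi(x)\le cx^{-2}\quad\text{for all }x>0.
\end{equation}

\subsection{Sketch of the proof}

We subdivide for a long time by Lemma~\ref{l:step}, keeping $N^2-9$ clean pieces
of each square. At a suitable level~$n$, Dirichlet's theorem provides in each
square a rational~$r$ of height at most~$Q_n$. We replace the square by one clean
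square of side about $\psi(Q_n)$, lying just inside the circle
$|z-r|=\psi(H(r))$, and then resume subdividing. The levels at which we subdivide
have lower density at least $2/\lambda$ and upper density~$1$. These densities
give the two bounds.

\subsection{Exact approximation}

The replacement is made by the following lemma.

\begin{lem}\label{l:exact}
Let $S$ be a $P$-clean $n$-square with $\dist(S,P)>N^{-n/2}$. Let $k,m$ be
positive integers with $N^{-m}\le\psi(Q_n)/(2k)$. Then there are
$r\in\Q(i)\setminus P$ and a $(P\cup\{r\})$-clean $m$-square $S'\subset S$ such
that
\begin{equation}\label{eq:exact}
(1-1/k)\psi(H(r))<|z-r|<\psi(H(r))\quad\text{for all }z\in S'.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: choice of~$r$.} Put $\ell=N^{-n}$ and apply
Lemma~\ref{l:arith}(b) to the center~$w$ of~$S$. We obtain $r$ with
$H(r)\le Q_n$, that is, $\rho(r)\ge c^2\ell/4$, and
\[ |w-r|\le\sqrt{\rho(r)\ell}\le\rho(r)+\ell/4. \]
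As $\rho(r)<1$, the first bound shows that $r\notin P$. The second shows that
$D(r)$ meets~$S$. Since $S$ is $P$-clean, it follows that $\rho(r)\le\ell/16$,
and so $D(r)\subset B(w,3\ell/8)\subset S$. Put
\[ R=\bigl(1-1/(2k)\bigr)\psi(H(r)). \]
By~\eqref{eq:small}, we have $2R\le\rho(r)$. Thus $B(r,2R)\subset S$.

\emph{Step 2: the other discs near~$r$ are small.} Suppose that
$s\notin P\cup\{r\}$ and that $D(s)$ meets $B(r,2R)$. Then $D(s)$ meets~$S$, so
$\rho(s)\le\ell/16\le\rho(r)/(4c^2)$. Lemma~\ref{l:arith}(a) now gives
$\rho(s)\le|r-s|/2$. Since $|r-s|<\rho(s)+2R$, we get $|r-s|<4R$. A second
application of Lemma~\ref{l:arith}(a) yields
\begin{equation}\label{eq:tiny}
\rho(s)<\frac{16c^2R^2}{\rho(r)}\le8c^2R<\frac R{N^2}.
\end{equation}

\emph{Step 3: choice of~$S'$.} Let $C$ be the circle $|z-r|=R$, and define the
integer~$j$ by $N^{-j}\le R<N^{-j+1}$. Take any $j$-square with center on~$C$. It
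lies in $B(r,2R)$, and it is $(P\cup\{r\})$-clean by~\eqref{eq:tiny}, because
$R/N^2<N^{-j-1}$. As $\psi$ is non-increasing and $H(r)\le Q_n$,
\[ N^{-m}\le\psi(H(r))/(2k)\le R. \]
Hence $m\ge j$. By Lemma~\ref{l:circle}, our $j$-square contains a
$(P\cup\{r\})$-clean $m$-square~$S'$ with center on~$C$. Every $z\in S'$
satisfies $\bigl||z-r|-R\bigr|<N^{-m}\le\psi(H(r))/(2k)$, which
is~\eqref{eq:exact}.
\end{proof}

\subsection{Auxiliary families of squares}

Let $m(n,k)$ be the least integer~$m$ with $N^{-m}\le\psi(Q_n)/(2k)$.
By~\eqref{eq:small}, we have $m(n,k)>n$. Since $\psi$ is monotone and
$\log Q_{n+1}\sim\log Q_n\sim(n/2)\log N$, the lower limit defining~$\lambda$ may
be taken along the sequence~$(Q_n)$. Therefore
\begin{equation}\label{eq:order}
\liminf_{n\to\infty}m(n,k)/n=\lambda/2\quad\text{for each }k\ge1.
\end{equation}

We construct integers $1=m_0<n_1<m_1<n_2<\dotsb$ and, for each~$n$ in one of the
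intervals $[m_{k-1},n_k]$, a finite family $\Lambda_n$ of $n$-squares with
disjoint interiors. Each square~$S$ carries a finite set $P(S)\subset\Q(i)$,
disjoint from~$S$, such that $S$ is $P(S)$-clean.

Let $\Lambda_1$ consist of the $1$-square~$S$ centered at~$0$, with
$P(S)=\emptyset$. It lies in~$\dmn$, and it is $\emptyset$-clean because
$\rho(s)\le c<N^{-2}$ for all~$s$.

Suppose that $\Lambda_{m_{k-1}}$ is defined. By~\eqref{eq:order}, we can choose
$n_k$ and $m_k=m(n_k,k)$ so that $N^{-n_k/2}<\dist(S,P(S))$ for all
$S\in\Lambda_{m_{k-1}}$, and
\begin{equation}\label{eq:nk}
n_k>km_{k-1},\qquad m_k\le(\lambda/2+1/k)\,n_k.
\end{equation}
(The last condition is empty if $\lambda=\infty$.) Then proceed as follows.
\begin{enumerate}[(i)]
\item For $m_{k-1}\le n<n_k$, form $\Lambda_{n+1}$ by cutting each
$S\in\Lambda_n$ into $N^2$ equal squares and keeping exactly $N^2-9$ that are
$P(S)$-clean (Lemma~\ref{l:step}). They inherit the set~$P(S)$.
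\item Each $S\in\Lambda_{n_k}$ now satisfies $\dist(S,P(S))>N^{-n_k/2}$. Form
$\Lambda_{m_k}$ by replacing each such~$S$ with one $m_k$-square~$S'$ given by
Lemma~\ref{l:exact}, and put $P(S')=P(S)\cup\{r\}$. Note that $r\notin S'$
by~\eqref{eq:exact}.
\end{enumerate}

Let $f(n)$ be the number of integers in $[1,n]\cap\bigcup_{k\ge1}(m_{k-1},n_k]$.
Whenever $\Lambda_n$ is defined, we have
$\sharp\Lambda_n=(N^2-9)^{f(n)}=N^{d_Nf(n)}$. The ratio $f(n)/n$ is
non-decreasing on $[m_{k-1},n_k]$ and non-increasing on $[n_k,m_k]$. Also
$f(m_k)=f(n_k)\ge n_k-m_{k-1}$. So \eqref{eq:nk} gives
\begin{equation}\label{eq:density}
\liminf_{n\to\infty}\frac{f(n)}n=\liminf_{k\to\infty}\frac{f(m_k)}{m_k}
\ge\frac2\lambda
\quad\text{and}\quad
\limsup_{n\to\infty}\frac{f(n)}n=1.
\end{equation}

\subsection{Lower bound for dimensions}

A \emph{chain} is a decreasing sequence of squares, one from each
family~$\Lambda_n$. Each chain shrinks to a point. Let $E$ be the compact set of
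these points.

\begin{lem}\label{l:subset}
$E\subset\xct(\psi)$.
\end{lem}

\begin{proof}
Let $z\in E$ and fix a chain shrinking to~$z$. Let $r_k$ be the rational chosen
along this chain in the $k$th application of~(ii). The $r_k$ are distinct, and
\eqref{eq:exact} holds with $r=r_k$. So $|z-r_k|/\psi(H(r_k))$ is less than~$1$
and tends to~$1$. If $s$ is any other Gaussian rational, then $D(s)$ misses the
$n$-square of the chain once $N^{-n-1}<\rho(s)$. Hence
$|z-s|\ge\rho(s)>\psi(H(s))$. It follows that $z\in\xct(\psi)$.
\end{proof}

We use the mass distribution principle in the form
of~\cite[Proposition~2.3]{Falco97}. Let $\mu$ be a finite Borel measure and $E$ a
Borel set with $\mu(E)>0$. If the lower limit of $\log\mu(B(z,t))/\log t$ as
$t\to0$ is at least~$\sigma$ for all $z\in E$, then $\hdim E\ge\sigma$. If the
upper limit is at least~$\sigma$ for all $z\in E$, then $\pdim E\ge\sigma$.

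\begin{proof}[Proof of Proposition~\ref{p:main}]
Choose a chain at random, selecting one of the $N^2-9$ pieces uniformly at each
subdivision. Let $\mu$ be the distribution of its limit point, so that
$\mu(E)=1$. By comparing areas, a disc of radius~$N^{-n}$ meets at most $16$
squares of~$\Lambda_n$. Each of these occurs in the chain with probability
$1/\sharp\Lambda_n$. Therefore
\[ \mu\bigl(B(z,N^{-n})\bigr)\le16N^{-d_Nf(n)}\le N^{1-d_Nf(n)} \]
whenever $\Lambda_n$ is defined. The bound also holds for $n_k<n<m_k$, since then
$f(n)=f(n_k)$. Consequently, for $z\in E$ and $N^{-n-1}<t\le N^{-n}$,
\[ \frac{\log\mu(B(z,t))}{\log t}\ge\frac{d_Nf(n)-1}{n+1}. \]
By~\eqref{eq:density} and the mass distribution principle,
$\hdim E\ge2d_N/\lambda$ and $\pdim E\ge d_N$. Lemma~\ref{l:subset} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ox2}]
Here $\tau=0$, so Proposition~\ref{p:main} applies for every $N\ge16$. As
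$d_N\to2$, we obtain $\hdim\xct(\psi)\ge4/\lambda$ and $\pdim\xct(\psi)=2$.

The remaining inequality is the usual covering argument. Let $0<a<\lambda$ and
$\sigma>4/a$. For every large~$T$, the discs $B(p/q,|q|^{-a})$ with
$p,q\in\Z[i]$, $|q|\ge T$ and $|p|\le2|q|$ cover~$W(\psi)$. The sum of the
$\sigma$th powers of their diameters is
$O\bigl(\sum_{|q|\ge T}|q|^{2-a\sigma}\bigr)$, which tends to~$0$ as
$T\to\infty$. Hence $\hdim\xct(\psi)\le\hdim W(\psi)\le4/a$, and we let
$a\to\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{t:Ox2}}

It remains only to choose~$N$ in terms of~$\tau$.

\begin{proof}[Proof of Theorem~\ref{t:Ox2}]
Since $0<\tau<\infty$, we have $\lambda=2$. Let $N$ be the largest integer with
$4N^2\tau<1$. Then $N\ge16$, because $\tau<2^{-10}$, and
\[ 1/\tau\le4(N+1)^2\le5(N^2-9)\le N^3. \]
Proposition~\ref{p:main} gives $\hdim\xct(\psi)\ge d_N$, where
\[
2-d_N=\frac1{\log N}\log\Bigl(1+\frac9{N^2-9}\Bigr)
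\le\frac9{(N^2-9)\log N}\le\frac{135\,\tau}{\log(1/\tau)}.
\]
If $\tau\le e^{-135}$, the right-hand side is at most~$\tau$, which is less than
$\tau/(1-2\tau)$.
\end{proof}

\end{document}
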